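\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\can}{{\rm can}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\co}{{{\rm co}H}}
\newcommand{\op}{{\rm op}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\St}{{\rm St}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
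\newcommand{\Vv}{\mathcal{V}}
\newcommand{\gG}{\mathfrak{g}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}

\begin{document}

\title{Structure theorems for free coactions and their converses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kreimer-Takeuchi Theorem states that, for a coaction of a finite
dimensional Hopf algebra, a surjective canonical map is bijective. We
characterize all Hopf algebras with bijective antipode over a field for which
this holds. The criterion, which we call tensor reductivity, involves only
finite dimensional comodules and is a non-commutative counterpart of Mumford's
geometric reductivity. It is also equivalent to flatness of all Galois
extensions, and to the left-right symmetry of this flatness. Moreover, all
Galois extensions are projective if and only if the Hopf algebra is
co-Frobenius, and all of them are faithfully flat if and only if it is
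cosemisimple. We decide the criterion for enveloping algebras and algebraic
groups, and verify it for quantum groups at roots of unity in positive
characteristic.
\end{abstract}
\maketitle

\section*{Introduction}

Let $H$ be a Hopf algebra and $A$ an $H$-comodule algebra, with subalgebra of
coinvariants $B$. Surjectivity of the canonical map $A\ot_BA\to A\ot H$
expresses that the coaction is \emph{free}, and it can be checked on generators
of $H$. Its bijectivity, that is, the Galois property, is a much less
accessible condition. So are flatness and faithful flatness of $A$ over $B$,
which are needed for the weak and strong \emph{structure theorems} relating
Hopf modules to $B$-modules. For this reason a good part of Hopf-Galois theory
consists of results which deduce these properties from freeness alone.

The first such result is due to Kreimer and Takeuchi \cite{KT}: if $H$ is
finite dimensional, then a free coaction is Galois and $A$ is projective over
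$B$. For co-Frobenius Hopf algebras, the Galois property and flatness were
proven by Beattie, D\u asc\u alescu and Raianu \cite{BDR}, and projectivity by
Schauenburg and Schneider \cite{SS}. If $H$ is cosemisimple, then Schneider's
theorem \cite[Theorem I]{Sch} gives faithful flatness. There are versions for
Hopf algebroids \cite{Bo} and for corings. In particular, B\"ohm and Vercruysse
\cite[Theorem 2.18]{BV} used Morita theory over firm rings to derive a strong
structure theorem from surjectivity of the canonical map, for firmly projective
comodules of a coseparable coring. All these results give sufficient
conditions. The two questions with which \cite{SS} opens are when surjectivity
implies bijectivity, and what can be said about the $B$-module $A$.

In this paper we answer both questions by necessary and sufficient conditions
on $H$, where $H$ is any Hopf algebra with bijective antipode over a field.
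There turn out to be three different classes of Hopf algebras. Our main result,
Theorem \ref{th:main}, describes the largest one. It says that all free
coactions of $H$ are Galois if and only if all $H$-Galois extensions are flat,
if and only if right flatness of an $H$-Galois extension implies its left
flatness, and that this happens precisely when $H$ is \emph{tensor reductive}.
This is a condition on the monoidal category of finite dimensional comodules,
see Definition \ref{de:tr}. By Theorem \ref{th:proj}, all $H$-Galois extensions
are projective only if $H$ is co-Frobenius. By Theorem \ref{th:ff}, they are
all faithfully flat only if $H$ is cosemisimple. Thus the hypotheses in
\cite{SS} and \cite{Sch} are optimal for projectivity and faithful flatness,
while for the Galois property and flatness the co-Frobenius hypothesis is not.

Tensor reductivity is modelled on geometric reductivity, which governs free
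actions on commutative algebras \cite{MFK}, \cite{Hab}. Geometric reductivity
has been extended to Hopf algebras in \cite{BF}, \cite{KaT} and to symmetric
monoidal categories in \cite{AdJ}, \cite{Cou}, with a view to invariant theory.
Those notions are stated in terms of symmetric powers or commutative algebras.
Ours uses neither.

The converse statements rest on one construction. In the category of comodules
we build algebras of Toeplitz type, in the manner of Cohn \cite{Cohn} and
Pimsner \cite{Pim}. They are Galois extensions, and yet they are free enough
for the coinvariants of their Fock modules to be computed. A square zero
extension by a product of two Fock modules then produces a canonical map which
is surjective but not injective, whenever $H$ is not tensor reductive.

There are two sections. In the first one, Section \ref{se:free} collects what
we need about free coactions, and Section \ref{se:tr} introduces tensor
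reductivity and shows that it yields the Weak Structure Theorem. The Toeplitz
algebras are constructed in Section \ref{se:toep}. The main theorem is proven
in Section \ref{se:main}, and its companions for projectivity and faithful
flatness in Section \ref{se:proj}. The second section applies the criterion.
Section \ref{se:braid} verifies it for semisimple groups and their quantizations
at roots of unity in positive characteristic. Section \ref{se:env} shows that it
fails for the enveloping algebra of every non-zero Lie algebra. Section
\ref{se:groups} decides it for all affine group schemes of finite type over an
algebraically closed field.

\smallskip
{\bf Notations and conventions.}
We work over a field $k$, and algebras are associative and unital. Throughout,
$H$ is a Hopf algebra with bijective antipode $S$. The identity map of $X$ is
also written $X$. A \emph{comodule} is a right $H$-comodule, with coaction
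$x\mapsto x_{(0)}\ot x_{(1)}$ and space of coinvariants $X^\co$. Tensor products
of comodules carry the diagonal coaction. A comodule is \emph{finite} if it is
finite dimensional. We fix a set $\Vv$ of representatives of the isomorphism
classes of finite comodules.

The linear dual of a finite comodule $V$ has two coactions, defined by $S$ and
$S^{-1}$. We denote the resulting comodules by $V^*$ and ${}^*V$. The evaluation
and coevaluation maps
\[
V^*\ot V\to k,\qquad k\to V\ot V^*,\qquad V\ot{}^*V\to k,\qquad k\to{}^*V\ot V
\]
are colinear, and $({}^*V)^*\cong V\cong{}^*(V^*)$. The comodule $V$ embeds in
$H^{\oplus\dim V}$. The map $v\ot h\mapsto v_{(0)}\ot v_{(1)}h$ is an
isomorphism
\begin{equation}\label{eq:cofree}
V\ot H\cong H^{\oplus\dim V},
\end{equation}
so $V\ot H$ is an injective comodule. Recall that $H$ is \emph{co-Frobenius} if
and only if there is a non-zero colinear map $H\to k$, and \emph{cosemisimple}
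if and only if the trivial comodule $k$ is injective. For these facts we refer
to \cite{DNR}, and for corings to \cite{BW}.

\section{Galois theory for free coactions}

\subsection{Free coactions}\label{se:free}

Let $A$ be a comodule algebra and $B=A^\co$. We denote by $\Mm_A^H$ and
${}_A\Mm^H$ the categories of right and left Hopf modules, that is, of right and
left $A$-modules in the monoidal category of comodules. The first one is the
Grothendieck category of comodules over the $A$-coring $A\ot H$. If $X$ is a
comodule and $M\in\Mm_A^H$, then $X\ot M\in\Mm_A^H$. We write
\[
\tau(M):=M^\co A
\]
for the submodule generated by the coinvariants. Any morphism $M\to M'$ of Hopf
modules maps $\tau(M)$ into $\tau(M')$.

The two canonical maps $A\ot_BA\to A\ot H$ are
\[
\can(a\ot_Ba')=aa'_{(0)}\ot a'_{(1)},\qquad
\can'(a\ot_Ba')=a_{(0)}a'\ot a_{(1)}.
\]
They differ by the bijection $a\ot h\mapsto a_{(0)}\ot a_{(1)}S(h)$ of
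$A\ot H$. We say that the coaction is \emph{free} if they are surjective, and
that $A$ is an \emph{$H$-Galois extension} if they are bijective. Flatness and
projectivity of an extension always refer to $A$ as a $B$-module. Passing from
$(H,A)$ to $(H^\op,A^\op)$ interchanges $\can$ with $\can'$, and left with right
Hopf modules. We shall use this symmetry freely.

The \emph{Weak Structure Theorem} is said to hold for $\Mm_A^H$ if the counit
$M^\co\ot_BA\to M$ is bijective for all $M\in\Mm_A^H$. The \emph{Strong
Structure Theorem} holds if $-\ot_BA:\Mm_B\to\Mm_A^H$ is an equivalence. The
following is known.

\begin{theorem}\label{th:known}
Let $A$ be a comodule algebra.
\begin{enumerate}[(1)]
\item The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\tau(X\ot A)=X\ot A$, for all finite comodules $X$;
\item The Weak Structure Theorem holds for $\Mm_A^H$;
\item $A$ is a left flat $H$-Galois extension.
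\end{enumerate}
\item The following statements are equivalent.
\begin{enumerate}[(i)]
\item The Strong Structure Theorem holds for $\Mm_A^H$;
\item $A$ is a left faithfully flat $H$-Galois extension;
\item $A$ is a right faithfully flat $H$-Galois extension;
\item The coaction is free and $A$ is an injective comodule.
\end{enumerate}
\end{enumerate}
\end{theorem}

Indeed, the objects $X\ot A$ generate $\Mm_A^H$, so (1)(i) says that $A$ is a
generator. By the Gabriel-Popescu Theorem this is equivalent to (1)(ii). For the
equivalence with (1)(iii), see \cite[18.27]{BW} or \cite[Corollary 2.3]{BV}.
Part (2) is \cite[Theorem I]{Sch}.

Freeness gives a weakened form of condition (1)(i).

\begin{lemma}\label{le:free}
If the coaction on $A$ is free, then every finite comodule $V$ is contained in
a finite comodule $\wh V$ such that $V\ot A\subseteq\tau(\wh V\ot A)$.
\end{lemma}

\begin{proof}
For $a\in A$, the element $S^{-1}(a_{(1)})\ot a_{(0)}$ of the Hopf module
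$H\ot A$ is coinvariant. Hence $\tau(H\ot A)$ contains all elements
$S^{-1}(a_{(1)})\ot a_{(0)}a'$. These span $H\ot A$, since $\can'$ and $S^{-1}$
are surjective. Now embed $V$ in $H^{\oplus r}$. The elements $v\ot1$, for $v$
in a basis of $V$, lie in the submodule generated by finitely many coinvariants
of $H^{\oplus r}\ot A$. These coinvariants belong to $\wh V\ot A$, for some
finite subcomodule $\wh V$ of $H^{\oplus r}$ containing $V$.
\end{proof}

\begin{lemma}\label{le:mult}
Let $V\subseteq\wh V$ and $W\subseteq\wh W$ be finite comodules such that
$V\ot A\subseteq\tau(\wh V\ot A)$ and $W\ot A\subseteq\tau(\wh W\ot A)$. Then
$V\ot W\ot A\subseteq\tau(\wh V\ot\wh W\ot A)$.
\end{lemma}

\begin{proof}
Any coinvariant $y\in\wh W\ot A$ determines a morphism of Hopf modules
\[
\wh V\ot A\to\wh V\ot\wh W\ot A,\qquad v\ot a\mapsto v\ot ya.
\]
Applying it to $V\ot A\subseteq\tau(\wh V\ot A)$, we find
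$V\ot yA\subseteq\tau(\wh V\ot\wh W\ot A)$. The sum of the spaces $V\ot yA$ is
$V\ot\tau(\wh W\ot A)$, which contains $V\ot W\ot A$.
\end{proof}

\subsection{Tensor reductive Hopf algebras}\label{se:tr}

By an \emph{enlargement} $\theta$ we mean a choice, for each $V\in\Vv$, of a
finite comodule $\wh V$ which contains $V$ as a subcomodule. Using fixed
isomorphisms with members of $\Vv$, we apply it to arbitrary finite comodules.
For a \emph{word} $w=(V_1,\dots,V_n)$ in $\Vv$, where $n\geq0$, put
\[
U_w:=V_1\ot\cdots\ot V_n\ \subseteq\ \wh U_w:=\wh V_1\ot\cdots\ot\wh V_n.
\]
For the empty word both comodules are $k$. To a finite comodule $X$ we associate
its subcomodule
\[
X_\theta:=\sum_w\ \sum_{g:\wh U_w\to X}g(U_w),
\]
where $g$ runs through the colinear maps.

\begin{definition}\label{de:tr}
The Hopf algebra $H$ is \emph{tensor reductive} if, for every enlargement and
every epimorphism $\pi:X\to k$ of finite comodules, there exist a word
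$(V_1,\dots,V_n)$ and a colinear map
\[
g:\wh V_1\ot\cdots\ot\wh V_n\to X
\]
such that $\pi\circ g$ does not vanish on $V_1\ot\cdots\ot V_n$.
\end{definition}

The empty word does the job exactly when $\pi$ splits. So, like geometric
reductivity, the condition allows an epimorphism onto $k$ not to split, provided
that a substitute for a splitting appears in some higher degree.

\begin{lemma}\label{le:tr}
$H$ is tensor reductive if and only if $X_\theta=X$, for all enlargements
$\theta$ and all finite comodules $X$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, let $H$ be tensor reductive and
suppose that $Z:=X/X_\theta\neq0$. Denote by $p:X\to Z$ the projection. Choose
$Y\in\Vv$ with $Y^*\cong{}^*Z$, so that there is an epimorphism
$e:Z\ot Y^*\to k$. Let $r:\wh Y^*\to Y^*$ be the restriction map. By assumption,
applied to the epimorphism $e\circ(p\ot r)$, there are a word $w$ and a colinear
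map $g:\wh U_w\to X\ot\wh Y^*$ such that
\begin{equation}\label{eq:nonzero}
(p\ot r)\big(g(U_w)\big)\neq0.
\end{equation}
On the other hand, $(X\ot\ev)\circ(g\ot\wh Y):\wh U_w\ot\wh Y\to X$ is colinear.
By the definition of $X_\theta$, it maps $U_w\ot Y$ into $X_\theta$, which is the
kernel of $p$. This contradicts \eqref{eq:nonzero}.
\end{proof}

\begin{proposition}\label{pr:weak}
Let $H$ be tensor reductive. If the coaction on a comodule algebra $A$ is free,
then the Weak Structure Theorem holds for both $\Mm_A^H$ and ${}_A\Mm^H$.
\end{proposition}

\begin{proof}
Let $\theta$ be an enlargement provided by Lemma \ref{le:free}. By Lemma
\ref{le:mult}, we have $U_w\ot A\subseteq\tau(\wh U_w\ot A)$ for all words $w$.
If $g:\wh U_w\to X$ is colinear, then $g\ot A$ is a morphism of Hopf modules, so
$g(U_w)\ot A\subseteq\tau(X\ot A)$. Summing over $w$ and $g$ and using Lemma
\ref{le:tr}, we obtain $X\ot A=\tau(X\ot A)$. Thus Theorem \ref{th:known} (1)
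applies.

The comodules of $H^\op$ are those of $H$, with the tensor product reversed.
Definition \ref{de:tr} is not affected by this reversal. Hence the claim about
${}_A\Mm^H$ follows by symmetry.
\end{proof}

Tensor reductivity depends only on the $k$-linear monoidal category of finite
comodules. It also passes to certain quotients.

\begin{proposition}\label{pr:quot}
Let $H\to K$ be a surjective morphism of Hopf algebras with bijective antipodes,
such that $H$ is injective as a right $K$-comodule. If $H$ is tensor reductive,
then so is $K$.
\end{proposition}

\begin{proof}
Fix an enlargement $V\subseteq\wh V$ for $K$ and an epimorphism $\pi:X\to k$ of
finite $K$-comodules. If $V$ is a finite $H$-comodule, then $V\ot H$ is an
injective $K$-comodule by \eqref{eq:cofree}. So $v\mapsto v\ot1$ extends to a
$K$-colinear map $j_V:\wh V\to V\ot H$. Its image lies in a finite
$H$-subcomodule $V^\sharp$. The embeddings $V\to V^\sharp$ form an enlargement
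for $H$.

The antipode shows that $H$ is injective also as a left $K$-comodule. Hence the
map of cotensor products $X\Box_KH\to k\Box_KH$ is surjective. Choose a finite
$H$-subcomodule $X^\sharp$ of $X\Box_KH$ which is mapped onto $k1$, and call this
epimorphism $\pi^\sharp$. The counit of $H$ induces a $K$-colinear map
$c:X^\sharp\to X$ with $\pi\circ c=\pi^\sharp$.

By assumption there is an $H$-colinear map
$g:V_1^\sharp\ot\cdots\ot V_n^\sharp\to X^\sharp$ such that $\pi^\sharp\circ g$
does not vanish on $V_1\ot\cdots\ot V_n$. Then
$c\circ g\circ(j_{V_1}\ot\cdots\ot j_{V_n})$ is a map as required for $K$.
\end{proof}

\subsection{Toeplitz comodule algebras}\label{se:toep}

Let $E$ and $F$ be comodules and $\beta:E\ot F\to k$ a colinear map. Denote by
$\Tt(\beta)$ the quotient of the tensor algebra $T(E\oplus F)$ by the relations
\[
ef=\beta(e\ot f)1,\qquad e\in E,\ f\in F.
\]
The relations span a subcomodule, so $\Tt(\beta)$ is a comodule algebra. Read
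as rewriting rules they have no overlaps. By the Diamond Lemma \cite{Ber},
multiplication is therefore an isomorphism of comodules
\begin{equation}\label{eq:normal}
T(F)\ot T(E)\cong\Tt(\beta).
\end{equation}
The \emph{Fock modules}
\[
\Tt(\beta)/F\Tt(\beta)\cong T(E)\qquad\textrm{and}\qquad
\Tt(\beta)/\Tt(\beta)E\cong T(F)
\]
are a right and a left Hopf module, respectively. On $T(E)$, an element of $E$
acts by right multiplication, while $f\in F$ acts by
\[
1\cdot f=0,\qquad
(e_1\cdots e_n)\cdot f=\beta(e_n\ot f)\,e_1\cdots e_{n-1}.
\]
The left action on $T(F)$ is given symmetrically.

To an enlargement $\theta$ we associate two algebras of this kind:
\begin{align*}
\Tt_\theta&:=\Tt(\beta),&
E&=\bigoplus_{V\in\Vv}\wh V^*,&F&=\bigoplus_{V\in\Vv}V;\\
\ol\Tt_\theta&:=\Tt(\ol\beta),&
\ol E&=\bigoplus_{V\in\Vv}V,&\ol F&=\bigoplus_{V\in\Vv}{}^*\wh V.
\end{align*}
Both pairings are given by evaluation on summands with the same index, and they
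are zero on summands with different indices. The second algebra is the opposite
of the first one constructed for $H^\op$. The relations of $\Tt_\theta$ say
that each inclusion $V\ot\Tt_\theta\to\wh V\ot\Tt_\theta$ factors through the
Hopf module $\Tt_\theta$.

\begin{proposition}\label{pr:toep}
Let $\theta$ be an enlargement.
\begin{enumerate}[(i)]
\item $\Tt_\theta$ is a right flat $H$-Galois extension, and $\ol\Tt_\theta$ is
a left flat $H$-Galois extension;
\item If $\wh V=V$ for all $V\in\Vv$, then $\Tt_\theta$ is also left flat.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $V\in\Vv$, with dual bases $\{v_i\}$ and $\{v^i\}$.

\ul{(i)}. Regard $V$ as a subcomodule of $F\subseteq\Tt_\theta$. Then
$z=\sum_iv_i\ot v^i$ is a coinvariant of the left Hopf module $\Tt_\theta\ot V^*$.
For $\xi\in\wh V^*\subseteq E$,
\[
\xi z=\sum_i\xi(v_i)1\ot v^i=1\ot\xi|_V.
\]
Since $\wh V^*\to V^*$ is surjective, $z$ generates $\Tt_\theta\ot V^*$. Every
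finite comodule is isomorphic to some $V^*$. So the claim about $\Tt_\theta$
follows from the left version of Theorem \ref{th:known} (1). The other claim is
symmetric.

\ul{(ii)}. Now $V^*\subseteq E$, and $z$ can also be read as a coinvariant of
the right Hopf module $V\ot\Tt_\theta$. For $v\in V\subseteq F$ we have
$zv=v\ot1$. Hence $\tau(V\ot\Tt_\theta)=V\ot\Tt_\theta$, and Theorem
\ref{th:known} (1) applies.
\end{proof}

Let $P=T(E)$ be the right Fock module of $\Tt_\theta$, and $Q=T(\ol F)$ the left
Fock module of $\ol\Tt_\theta$. For a finite comodule $X$,
\[
N(X):=Q\ot X\ot P=\bigoplus_{m,n\geq0}\ol F^{\ot m}\ot X\ot E^{\ot n}
\]
is a $\ol\Tt_\theta$-$\Tt_\theta$ bimodule in the category of comodules. We
identify its component of bidegree $(0,0)$ with $X$.

\begin{lemma}\label{le:fock}
The subbimodule of $N(X)$ generated by the coinvariants meets $X$ in a subspace
of $X_\theta$.
\end{lemma}

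\begin{proof}
As a comodule, $N(X)$ is the direct sum of its subcomodules
\begin{equation}\label{eq:summand}
{}^*\wh V_1\ot\cdots\ot{}^*\wh V_m\ot X\ot\wh W_1^*\ot\cdots\ot\wh W_n^*,
\qquad V_i,W_j\in\Vv.
\end{equation}
By \eqref{eq:normal}, the subbimodule in question is thus spanned by elements
$\ol ayb$, where $y$ is a coinvariant in one of the summands \eqref{eq:summand},
and $\ol a\in\ol F^s\ol E^r$ and $b\in F^{r'}E^{s'}$ are monomials. These
elements are bihomogeneous, so it suffices to consider those of bidegree
$(0,0)$.

The element $\ol ayb$ is zero if $r>m$ or $r'>n$. Otherwise its bidegree is
$(m-r+s,\,n-r'+s')$. This equals $(0,0)$ only if $r=m$, $r'=n$ and $s=s'=0$.
Taking into account that summands with different indices pair to zero, we are
left with the elements
\begin{equation}\label{eq:contract}
v_m\cdots v_1\;y\;w_n\cdots w_1,\qquad v_i\in V_i,\ w_j\in W_j.
\end{equation}
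Define
\[
g:\wh V_m\ot\cdots\ot\wh V_1\ot\wh W_n\ot\cdots\ot\wh W_1\to X
\]
by inserting $y$ between the factors $\wh V_1$ and $\wh W_n$, and then applying
the evaluations $\wh V_i\ot{}^*\wh V_i\to k$ and $\wh W_j^*\ot\wh W_j\to k$, from
the inside out. Since $y$ is coinvariant, $g$ is colinear. The element
\eqref{eq:contract} is equal to
$g(v_m\ot\cdots\ot v_1\ot w_n\ot\cdots\ot w_1)$, hence it lies in $X_\theta$.
\end{proof}

\subsection{Bijectivity of the canonical map}\label{se:main}

It remains to turn a bimodule with too few coinvariants into a non-zero element
of the kernel of a canonical map.

\begin{lemma}\label{le:square}
Let $R$ be a comodule algebra with free coaction, and $N$ an $R$-bimodule in the
category of comodules. Let $A=R\oplus N$ be the comodule algebra in which
$N^2=0$. Then the coaction on $A$ is free. If $N\neq RN^\co R$, then the
canonical map of $A$ is not injective.
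\end{lemma}

\begin{proof}
For $h\in H$, choose $\sum_ir_i\ot r'_i\in R\ot R$ such that
$\sum_ir_ir'_{i(0)}\ot r'_{i(1)}=1\ot h$. Then, for all $a\in A$,
\begin{equation}\label{eq:lift}
a\ot h=\can\Big(\sum_iar_i\ot_Br'_i\Big).
\end{equation}
So the coaction on $A$ is free.

Let $n\mapsto\ol n$ be the projection of $N$ onto the $R$-bimodule
$\ol N=N/RN^\co R$. We claim that
\[
\lambda:A\ot_BA\to\ol N,\qquad (r+n)\ot_B(r'+n')\mapsto r\ol{n'}
\]
is well defined. We have $B=R^\co\oplus N^\co$. For $b=b_0+b_1\in B$, the
formula sends $(r+n)b\ot(r'+n')$ to $rb_0\ol{n'}$. It sends
$(r+n)\ot b(r'+n')$ to $r(b_0\ol{n'}+\ol{b_1}r')$. These agree since
$\ol{b_1}=0$.

Take $n\in N$ with $\ol n\neq0$. The element $\can(1\ot_Bn)$ lies in $N\ot H$.
By \eqref{eq:lift}, it is therefore equal to $\can(z)$, where $z$ is a sum of
elements $n'\ot_Br'$ with $n'\in N$ and $r'\in R$. But $\lambda(z)=0$, while
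$\lambda(1\ot_Bn)=\ol n\neq0$. So $1\ot_Bn-z$ is a non-zero element of the
kernel of $\can$.
\end{proof}

\begin{theorem}\label{th:main}
For a Hopf algebra $H$ with bijective antipode over a field, the following
statements are equivalent.
\begin{enumerate}[(i)]
\item $H$ is tensor reductive;
\item For every comodule algebra $A$ with surjective canonical map, the Weak
Structure Theorem holds for $\Mm_A^H$ and for ${}_A\Mm^H$;
\item For every comodule algebra, surjectivity of the canonical map implies its
bijectivity;
\item Every $H$-Galois extension is left flat;
\item Every right flat $H$-Galois extension is left flat.
\end{enumerate}
\end{theorem}

\begin{proof}
$\ul{(i)\Rightarrow(ii)}$. This is Proposition \ref{pr:weak}.

By Theorem \ref{th:known} (1), statement (ii) implies both (iii) and (iv).
Obviously (iv) implies (v). For the remaining two implications, fix an
enlargement $\theta$ and a finite comodule $X$. In view of Lemma \ref{le:tr}, we
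have to show that $X_\theta=X$.

$\ul{(iii)\Rightarrow(i)}$. By Proposition \ref{pr:toep}, the coactions on
$\ol\Tt_\theta$ and $\Tt_\theta$ are free. Hence so is the coaction on their
direct product $R=\ol\Tt_\theta\times\Tt_\theta$. Make $N=N(X)$ an $R$-bimodule,
using the first factor on the left and the second factor on the right. By Lemma
\ref{le:square} and assumption (iii), $N$ is generated by its coinvariants as a
bimodule. Then $X=X_\theta$ by Lemma \ref{le:fock}.

$\ul{(v)\Rightarrow(i)}$. By Proposition \ref{pr:toep} and assumption (v),
$\Tt_\theta$ is a left flat $H$-Galois extension. By Theorem \ref{th:known} (1),
the right Hopf module $X\ot P$ is therefore generated by its coinvariants. It is
isomorphic to the right Hopf submodule $1\ot X\ot P$ of $N(X)$, which contains
$X$. Again $X=X_\theta$ by Lemma \ref{le:fock}.
\end{proof}

\begin{corollary}
Let $H$ and $H'$ be Hopf algebras with bijective antipodes, whose categories of
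finite comodules are equivalent as $k$-linear monoidal categories. If all free
coactions of $H$ are Galois, then so are all free coactions of $H'$.
\end{corollary}

\subsection{Projectivity and faithful flatness}\label{se:proj}

In this section $\Tt$ denotes the algebra $\Tt_\theta$ for the trivial
enlargement $\wh V=V$. By Proposition \ref{pr:toep}, it is an $H$-Galois
extension which is flat on both sides. By \eqref{eq:normal}, it is a direct sum
of finite comodules, one of which is $k1$. This one extension detects the two
smaller classes of Hopf algebras.

\begin{theorem}\label{th:proj}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $H$ is co-Frobenius;
\item Every comodule algebra with surjective canonical map is an $H$-Galois
extension, projective on both sides;
\item Every $H$-Galois extension is projective on at least one side;
\item The extension $\Tt$ is projective on at least one side.
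\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(i)\Rightarrow(ii)$ is the theorem of Schauenburg and Schneider
\cite[Section 3]{SS}, applied to $H$ and to $H^\op$. The implications
$(ii)\Rightarrow(iii)\Rightarrow(iv)$ are trivial.

$\ul{(iv)\Rightarrow(i)}$. Put $B=\Tt^\co$, and suppose that $\Tt$ is a direct
summand of a free right $B$-module. Then $\Tt\ot_B\Tt$, with the coaction on the
second factor, is a direct summand of a direct sum of copies of the comodule
$\Tt$. By means of $\can$, it is isomorphic to $\Tt\ot H$ with the coaction on
$H$ only. Hence $H$ embeds in a direct sum of finite comodules. If $\Tt$ is
projective on the left, we reach the same conclusion using the coaction on the
first factor and $\can'$.

Consequently there is a non-zero colinear map $f:H\to X$ to a finite comodule.
Then $\ev\circ(X^*\ot f):X^*\ot H\to k$ is colinear and non-zero. By
\eqref{eq:cofree}, it gives a non-zero colinear map $H\to k$.
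\end{proof}

\begin{theorem}\label{th:ff}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $H$ is cosemisimple;
\item For every comodule algebra $A$ with surjective canonical map, the Strong
Structure Theorem holds for $\Mm_A^H$;
\item Every $H$-Galois extension is faithfully flat;
\item The extension $\Tt$ is faithfully flat.
\end{enumerate}
\end{theorem}

\begin{proof}
Over a cosemisimple Hopf algebra all comodules are injective. So
$(i)\Rightarrow(ii)\Rightarrow(iii)$ by Theorem \ref{th:known} (2), and
$(iii)\Rightarrow(iv)$ is trivial. If (iv) holds, then $\Tt$ is an injective
comodule by the same theorem. Its direct summand $k1$ is then injective too,
which is (i).
\end{proof}

If $H$ is cosemisimple, then the coring $A\ot H$ is coseparable, and
$(i)\Rightarrow(ii)$ is also an instance of \cite[Theorem 2.18]{BV}. Thus Theorem
\ref{th:ff} is a converse to that result within Hopf-Galois theory. Comparing
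Theorems \ref{th:main} and \ref{th:proj}, we see that co-Frobenius Hopf algebras
are tensor reductive.

\section{Applications to groups, quantum groups and Lie algebras}

\subsection{Coquasitriangular Hopf algebras}\label{se:braid}

We say that a finite comodule $W$ \emph{splits} a short exact sequence of finite
comodules if the sequence becomes split after tensoring with $W$. Splitting
objects of this kind play a central role in \cite{BEO} and \cite{CEOP}. If the
category of comodules is braided, then the side on which we tensor does not
matter. Hence, together with $W$, any tensor product having $W$ as a factor
splits the sequence.

\begin{proposition}\label{pr:braid}
Let $H$ be coquasitriangular. Assume that there is a finite comodule $V$ such
that every short exact sequence of finite comodules is split by a non-zero
direct summand of some tensor power of $V$. Then $H$ is tensor reductive.
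\end{proposition}

\begin{proof}
Fix an enlargement and an epimorphism $\pi:X\to k$. Put $V_1=V^*$ and $V_2=V$.
Since $V_i\ot H$ is injective, $v\mapsto v\ot1$ extends to a colinear map
$j_i:\wh V_i\to V_i\ot C$, where $C$ is a finite subcomodule of $H$ containing
$1$. We take the same $C$ for $i=1,2$, and write $\eta:k\to C$ for the unit map.

Apply the assumption to the sequences determined by $\pi$ and by $\eta$, and take
the tensor product of the two comodules obtained. This gives a non-zero direct
summand $W$ of some $V^{\ot m}$ which splits both sequences. Then
$Z:=W^*\ot W$ also splits both of them, and it is a direct summand of
\[
U:=V_1^{\ot m}\ot V_2^{\ot m}.
\]
Let $p:U\to Z$ be a projection. Choose a colinear section $s:Z\to Z\ot X$ of
$Z\ot\pi$, and a colinear retraction $t:Z\ot C\to Z$ of $Z\ot\eta$. The map
$f:=(\ev\ot X)\circ s:Z\to X$ satisfies $\pi\circ f=\ev\neq0$. Applying $t$
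repeatedly, we obtain a retraction $t_m:Z\ot C^{\ot2m}\to Z$ of
$Z\ot\eta^{\ot2m}$.

The maps $j_i$, followed by braidings which move all factors $C$ to the right,
give a colinear map
\[
j:\wh V_1^{\ot m}\ot\wh V_2^{\ot m}\to U\ot C^{\ot2m}.
\]
By naturality of the braiding, the restriction of $j$ to $U$ is
$U\ot\eta^{\ot2m}$. Therefore
\[
g:=f\circ t_m\circ(p\ot C^{\ot2m})\circ j
\]
restricts on $U$ to $f\circ p$. So $\pi\circ g$ restricts to $\ev\circ p\neq0$.
\end{proof}

Let $k$ be algebraically closed of characteristic $p>0$, and let $G$ be a simply
connected semisimple group over $k$. Let $q\in k$ be a root of unity of odd order
$\ell$, prime to $3$ if $G$ has a factor of type $G_2$. For $\ell=1$, let
$\Oo_q(G)$ be the coordinate algebra $\Oo(G)$. For $\ell>1$, let it be the Hopf
algebra of matrix coefficients of the finite dimensional type $1$ modules over
Lusztig's quantum group at $q$. It is coquasitriangular
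\cite[Chapter 32]{Lus}. Denote by $\Delta(\lambda)$, $\nabla(\lambda)$ and
$L(\lambda)$ the Weyl, induced and simple modules of highest weight $\lambda$,
and by $\rho$ the sum of the fundamental weights $\omega_i$. We use the following
standard facts. See \cite[II.3.18, II.4.5, II.4.13]{Jan} for $\ell=1$, and
\cite{APW}, \cite{AW}, \cite{Ryo} for $\ell>1$.
\begin{enumerate}[(a)]
\item For $\lambda_r=(\ell p^r-1)\rho$, the Steinberg module
$\St_r=\nabla(\lambda_r)$ is simple and isomorphic to $\Delta(\lambda_r)$.
\item If $\lambda+\mu$ is dominant for all weights $\mu$ of a finite comodule
$M$, then $\nabla(\lambda)\ot M$ has a filtration with factors
$\nabla(\lambda+\mu)$. This is the tensor identity combined with Kempf's
vanishing theorem.
\item $\Ext^1(\Delta(\lambda),\nabla(\mu))=0$, for all dominant $\lambda$ and
$\mu$.
\end{enumerate}
That Steinberg modules split exact sequences goes back to Haboush's proof of
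geometric reductivity \cite{Hab}, see also \cite{CEOP}. We include the short
argument.

\begin{theorem}\label{th:quantum}
The Hopf algebra $\Oo_q(G)$ is tensor reductive. Hence every
$\Oo_q(G)$-comodule algebra with surjective canonical map is a Galois extension,
flat on both sides.
\end{theorem}

\begin{proof}
We apply Proposition \ref{pr:braid} to $V=\bigoplus_iL(\omega_i)$. Consider an
exact sequence $0\to M\to X\to Z\to0$ of finite comodules. For $r$ large enough,
facts (a), (b) and (c) give
\[
\Ext^1(\St_r\ot Z,\St_r\ot M)\cong\Ext^1(\St_r,\St_r\ot M\ot Z^*)=0.
\]
So $\St_r$ splits the sequence.

The comodule $Y=\bigotimes_iL(\omega_i)^{\ot(\ell p^r-1)}$ is a direct summand of
a tensor power of $V$. Its highest weight is $\lambda_r$, with multiplicity one.
By the universal properties of Weyl and induced modules, there are maps
$\Delta(\lambda_r)\to Y\to\nabla(\lambda_r)$ which are bijective on the weight
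spaces of weight $\lambda_r$. By (a), their composite is an isomorphism. Hence
$\St_r$ is a direct summand of $Y$. The last claim follows from Theorems
\ref{th:main} and \ref{th:known}.
\end{proof}

\subsection{Enveloping algebras}\label{se:env}

In this section $k$ is again an arbitrary field.

\begin{theorem}\label{th:env}
The enveloping algebra $H=U(\gG)$ of a non-zero Lie algebra is not tensor
reductive. Hence there is an $H$-comodule algebra whose canonical map is
surjective but not injective, and there is an $H$-Galois extension which is flat
on the right but not on the left.
\end{theorem}

\begin{proof}
Choose an ordered basis of $\gG$ and one of its elements $x$. For a finite
subset $J$ of the basis containing $x$, let $C(J,m)$ be the span of the ordered
monomials in $J$ of degree at most $m$. This is a finite subcomodule of $H$.
Every finite comodule $V$ embeds in some $C(J,a)^{\oplus r}$. Define an
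enlargement by $\wh V=C(J,2a+1)^{\oplus r}$.

The epimorphism $\pi:k1+kx\to k$, given by $\pi(1)=0$ and $\pi(x)=1$, does not
split. So the empty word does not satisfy the requirement of Definition
\ref{de:tr}. We shall prove that, for a non-empty word $w$, every colinear map
$\wh U_w\to k$ vanishes on $U_w$.

The comodule $\wh U_w$ is a direct sum of copies of a comodule
\[
M=C(J_1,m_1)\ot\cdots\ot C(J_n,m_n),\qquad m_i=2a_i+1.
\]
Filter $M$ by total degree, $M_0\subseteq M_1\subseteq\cdots$. Then $U_w$ lies in
the direct sum of the copies of $M_d$, where $d=\sum_ia_i$. Since $n\geq1$, we
have $2d<\sum_im_i$. Hence it suffices to show that a colinear map
$\varphi:M\to k$ vanishes on $M_e$ whenever $2e<\sum_im_i$.

For $j\geq1$, let $\delta_j:H\to k$ be the coefficient of $x^j$ in the
Poincar\'e-Birkhoff-Witt basis. Put $D_j(y)=y_{(0)}\delta_j(y_{(1)})$, for
$y\in M$. Since $\delta_j(1)=0$, we have $\varphi\circ D_j=0$. The functional
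$\delta_j$ vanishes on products of fewer than $j$ elements of $\gG$. On products
of exactly $j$ elements it takes the same values as in the symmetric algebra.
So $D_j(M_e)\subseteq M_{e-j}$, and the induced operator $\partial_j$ on $\gr M$
has the following description. The $i$-th factor of $\gr M$ is the space of
polynomials of degree at most $m_i$ in commuting variables $J_i$, and
$\partial_j$ is the coefficient of $s^j$ in the substitution $x\mapsto x+s$,
performed in all factors.

Homogenizing with a new variable $x_0$, we identify
\[
\gr M\cong\bigotimes_{i=1}^n{\rm Sym}^{m_i}(kx_0\oplus kJ_i).
\]
Let $\SL_2$ act in the standard way on $kx_0\oplus kx$, and trivially on the
other variables. The weight of a monomial is its degree in $x_0$ minus its
degree in $x$. The substitutions $x\mapsto x+sx_0$ form the positive root
subgroup. A monomial in the component $(\gr M)_e$ has degree $\sum_im_i-e$ in
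$x_0$ and degree at most $e$ in $x$. Hence its weight is positive if
$2e<\sum_im_i$.

In any rational $\SL_2$-module, a weight vector fixed by the positive root
subgroup has non-negative weight. Applying this to the dual of $\gr M$, we find
that a functional on $\gr M$ which annihilates the images of all $\partial_j$
vanishes on all vectors of positive weight. Since $\partial_j$ is homogeneous of
degree $-j$, it follows that
\[
(\gr M)_e=\sum_{j\geq1}\partial_j\big((\gr M)_{e+j}\big),\qquad
\textrm{if }2e<\sum_im_i.
\]
In other words, $M_e\subseteq M_{e-1}+\sum_jD_j(M)$ for these values of $e$,
where $M_{-1}=0$. By induction, $\varphi(M_e)=0$. The last assertion follows from
Theorem \ref{th:main}.
\end{proof}

In contrast, faithful flatness of a Galois extension is always a left-right
symmetric property, by Theorem \ref{th:known} (2).

\subsection{Algebraic groups}\label{se:groups}

Let $k$ be algebraically closed. For a closed subgroup scheme $G'$ of an affine
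group scheme $G$ of finite type, induction from $G'$ to $G$ is exact if and only
if $\Oo(G)$ is an injective $\Oo(G')$-comodule. This is the case whenever $G/G'$
is affine, see \cite{CPS}, \cite{Ob}, \cite[I.4.12, I.5.13]{Jan}. We write
$G^0_{\rm red}$ for the reduced identity component of $G$.

\begin{theorem}\label{th:groups}
Let $G$ be an affine group scheme of finite type over an algebraically closed
field. The Hopf algebra $\Oo(G)$ satisfies the equivalent conditions of Theorem
\ref{th:main} if and only if $G^0_{\rm red}$ is reductive.
\end{theorem}

\begin{proof}
Suppose that $G^0_{\rm red}$ is reductive, and embed $G$ as a closed subgroup
scheme in some $\SL_n$. The Hopf algebra $\Oo(\SL_n)$ is tensor reductive. In
characteristic zero this holds because it is cosemisimple, and in positive
characteristic it is the case $\ell=1$ of Theorem \ref{th:quantum}. The quotient
$\SL_n/G^0_{\rm red}$ is affine \cite{Ric}. Its morphism to $\SL_n/G$ is finite
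and surjective, so $\SL_n/G$ is affine by Chevalley's theorem. Now Proposition
\ref{pr:quot} shows that $\Oo(G)$ is tensor reductive.

Suppose that $G^0_{\rm red}$ is not reductive. Then its unipotent radical $R$
has a normal subgroup isomorphic to $\GG_a$. In the chain
$\GG_a\subseteq R\subseteq G^0_{\rm red}\subseteq G$, the first two inclusions
are normal and the last one has a finite quotient. So all three quotients are
affine, and induction from $\GG_a$ to $G$ is exact. The Hopf algebra
$\Oo(\GG_a)=k[x]$ is the enveloping algebra of the one dimensional Lie algebra.
It is not tensor reductive, by Theorem \ref{th:env}. By Proposition
\ref{pr:quot}, neither is $\Oo(G)$.
\end{proof}

\begin{example}
The classes of Hopf algebras in Theorems \ref{th:ff}, \ref{th:proj} and
\ref{th:main} are pairwise different. A finite dimensional Hopf algebra which is
not cosemisimple belongs to the second class but not to the first one. In
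positive characteristic, $H=\Oo(\SL_2)$ is not co-Frobenius \cite{Sul}, but it
is tensor reductive. Hence all its free coactions, on commutative or
non-commutative algebras, are Galois and flat. Nevertheless, the $H$-Galois
extension $\Tt$ is projective on neither side.
\end{example}

\begin{example}
Tensor reductivity does not pass to directed unions. Let $k$ have characteristic
$p>0$, and let $H$ be the Hopf algebra of locally constant $k$-valued functions
on $\ZZ_p$. It is a directed union of finite dimensional Hopf subalgebras. For a
finite comodule $V$, choose $j(V)$ such that $p^{j(V)}\ZZ_p$ acts trivially on
it. Embed $V$ in
\[
\wh V=V\ot k[\ZZ/p^{j(V)+1}\ZZ]
\]
by tensoring with the sum of all group elements. For a non-empty word
$w=(V_1,\dots,V_n)$, let $j$ be the largest of the numbers $j(V_i)$, and let
$\gamma$ be the operator by which $p^j\in\ZZ_p$ acts on $\wh U_w$. It generates a
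group of order $p$, over which $\wh U_w$ is a free module, and it fixes $U_w$
pointwise. So $U_w$ lies in the image of $\gamma-1$, and all colinear maps
$\wh U_w\to k$ vanish on it. Since the augmentation $k[\ZZ/p\ZZ]\to k$ does not
split, $H$ is not tensor reductive. Hence $H$ has a free coaction which is not
Galois, although none of its finite dimensional Hopf subalgebras has one.
\end{example}

\begin{remark}
All the tensor reductive Hopf algebras found above which are not co-Frobenius
live in positive characteristic. We do not know whether there are any in
characteristic zero.
\end{remark}

\end{document}
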